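\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\rk{\operatorname{rk}}
\newcommand\codim{\operatorname{codim}}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\fa{\mathfrak a}
\newcommand\fe{\mathfrak e}
\newcommand\ff{\mathfrak f}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\fu{\mathfrak u}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fso{\mathfrak{so}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\fsu{\mathfrak{su}}

\title{A short proof of the rank bound for the index of symmetric spaces}
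\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berndt and Olmos showed that every proper totally geodesic submanifold of an irreducible Riemannian symmetric space is transversal to some maximal flat, so that its codimension is at least the rank. We prove this by writing down one tangent vector such that every maximal flat tangent to it is transversal. The argument uses only linear algebra. We also give a short derivation of their list of the spaces of index at most $3$.
\end{abstract}

\maketitle

\section{Introduction}

A submanifold of a Riemannian manifold is totally geodesic when its second fundamental form vanishes. Let $M$ be an irreducible Riemannian symmetric space, of compact or of noncompact type. The smallest codimension of a proper totally geodesic submanifold of $M$ is called the index of $M$ and is denoted by $i(M)$.

Complete lists of totally geodesic submanifolds are due to Wolf (\cite{Wo}) in rank one and to Klein (see \cite{Kl} and the references there) in rank two. Iwahori (\cite{Iw}) showed that $i(M)=1$ forces constant curvature. The index itself goes back to Onishchik (\cite{On}), who determined the spaces with $i(M)=2$. The general bound by the rank was found by Berndt and Olmos in \cite{BO}. This began a series of papers (\cite{BO16}, \cite{BO17}, \cite{BOR}, \cite{BO21}) that ended with the value of $i(M)$ for every $M$.

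The purpose of this note is to give a simpler proof of that bound.

\begin{teo}[Berndt, Olmos]\label{bound}
Every irreducible Riemannian symmetric space $M$ satisfies
\[ \rk(M)\leq i(M). \]
\end{teo}

\noindent As in \cite{BO}, we prove more: through any point of a proper totally geodesic submanifold $\Sigma$ there passes a maximal flat transversal to $\Sigma$ (Theorem \ref{flat}). The original proof, which is the only one we know of, is a dimension count in the manifold of maximal flats. It sorts the non-transversal flats by means of the walls of the Weyl group, parametrizes them using slice representations and local sections of principal bundles, and concludes with a Sard-type lemma. Here we exhibit the flat instead. Take a regular tangent vector $u$ of $\Sigma$, diagonalize the Jacobi operators of a maximal flat of $\Sigma$ tangent to $u$, and let $\xi$ be the sum of the normal eigenvectors in the resulting basis. Then any maximal flat of $M$ tangent to $u+\xi$ is transversal to $\Sigma$.

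The other result of \cite{BO} is the following classification.

\begin{teo}[Berndt, Olmos]\label{class}
Up to homothety, the irreducible Riemannian symmetric spaces of noncompact type with index at most $3$ are:
\begin{itemize}
\item[\rm(1)] for index $1$, the spaces $\R H^k$ $(k\geq2)$;
\item[\rm(2)] for index $2$, the spaces $\C H^k$ $(k\geq 2)$, $SO^o_{2,k}/SO_2SO_k$ $(k\geq3)$ and $SL_3(\R)/SO_3$;
\item[\rm(3)] for index $3$, the spaces $SO^o_{3,k}/SO_3SO_k$ $(k\geq3)$, $G_2^2/SO_4$ and $SL_3(\C)/SU_3$.
\end{itemize}
\end{teo}

\noindent The proof in \cite{BO} relies on Simons' holonomy theorem, on symmetric R-spaces, on \cite{Wo}, and on a classification of cohomogeneity one actions (\cite{BT}). We need none of these. Besides Cartan's list of symmetric spaces and the standard inclusions among them, we use only the maximal subalgebras of five compact Lie algebras of rank at most $4$.

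Section 2 fixes the notation and contains one lemma. Theorem \ref{bound} is proved in Section 3. Section 4, on which the earlier sections do not depend, deduces Theorem \ref{class}.

\section{Preliminaries and basic facts}

Our reference for symmetric spaces is \cite{H}. Write $M=G/K$, where $G$ is the identity component of the isometry group and $K$ is the stabilizer of a point $p$. Let $\fg=\fk\oplus\fp$ be the Cartan decomposition, so that $\fp=T_pM$. The tangent spaces at $p$ of totally geodesic submanifolds are the Lie triple systems, that is, the subspaces $\fp'\subset\fp$ with $[[\fp',\fp'],\fp']\subset\fp'$. The tangent spaces of the maximal flats through $p$ are the maximal abelian subspaces of $\fp$, and all of them have dimension $\rk(M)$. Neither coverings nor duality affect these notions, so we assume from now on that $M$ is of noncompact type.

We equip $\fg$ with the inner product $\langle X,Y\rangle=-B(X,\theta Y)$, where $B$ is the Killing form and $\theta$ is the Cartan involution. Then $\ad(v)$ is symmetric for $v\in\fp$, and $\ad(Z)$ is skew-symmetric for $Z\in\fk$. Since $M$ is irreducible, $\fk$ acts irreducibly on $\fp$.

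Throughout, $\Sigma$ is a totally geodesic submanifold with $p\in\Sigma$ and $\dim\Sigma<\dim M$. We put $\fp'=T_p\Sigma$ and $\fk'=[\fp',\fp']$, and we denote by $\nu$ the orthogonal complement of $\fp'$ in $\fp$.

\begin{lema}\label{faithful}
If $v\in\fp'$ and $[v,\nu]=\{0\}$, then $v=0$.
\end{lema}

\begin{proof}
Let $V=\{v\in\fp' : [v,\nu]=\{0\}\}$. The algebra $\fk'$ preserves $\fp'$, hence $\nu$, and hence $V$ by the Jacobi identity. Now let $Z\in\fk$ be orthogonal to $\fk'$ and let $v\in V$. Since $[v,\fp]=[v,\fp']\subset\fk'$, we have $\langle[v,Z],x\rangle=\langle Z,[v,x]\rangle=0$ for all $x\in\fp$, so $[Z,v]=0$. Thus $V$ is a $\fk$-invariant proper subspace of $\fp$, and therefore $V=\{0\}$.
\end{proof}

This lemma is an infinitesimal counterpart of the comparison of isotropy orbits in \cite[Lemma 2.2]{BO}.

\section{A transversal maximal flat}

\begin{teo}\label{flat}
Let $\Sigma$ be a totally geodesic submanifold of an irreducible Riemannian symmetric space $M$ with $\dim\Sigma<\dim M$, and let $p\in\Sigma$. Then some maximal flat $F$ through $p$ satisfies $T_pF\cap T_p\Sigma=\{0\}$.
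\end{teo}

\begin{proof}
For $w\in\fp'$, the Jacobi operator $J_w=\ad(w)^2|_{\fp}$ is symmetric and preserves $\fp'$, so it also preserves $\nu$. Let $\fa'$ be a maximal abelian subspace of $\fp'$. The operators $J_v$, $v\in\fa'$, commute. Hence there are orthonormal bases $e_1,\ldots,e_m$ of $\fp'$ and $e_{m+1},\ldots,e_n$ of $\nu$ consisting of common eigenvectors. For $v\in\fa'$ and $j\neq l$ we have $\langle[v,e_j],[v,e_l]\rangle=\langle J_ve_j,e_l\rangle=0$. Consequently,
\begin{equation}\label{support}
\text{if $v\in\fa'$ commutes with $\textstyle\sum_j x_je_j$, then $[v,e_j]=0$ whenever $x_j\neq0$.}
\end{equation}
Avoiding finitely many proper subspaces of $\fa'$, choose $u\in\fa'$ such that $[u,e_j]=0$ only if $[\fa',e_j]=\{0\}$. Put $\xi=e_{m+1}+\ldots+e_n$, and let $\fa$ be any maximal abelian subspace of $\fp$ that contains $u+\xi$.

Let $w\in\fa\cap\fp'$. Then $[w,u]+[w,\xi]=0$. The two summands are orthogonal, because $\langle[w,u],[w,\xi]\rangle=\langle J_wu,\xi\rangle=0$. Therefore
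\[ [w,u]=0 \quad\text{and}\quad [w,\xi]=0. \]
By the first equation and \eqref{support} with $v=u$, the vector $w$ is a combination of vectors $e_j$ that commute with $u$, and hence with $\fa'$. As $\fa'$ is maximal abelian in $\fp'$, we get $w\in\fa'$. We may thus apply \eqref{support} with $v=w$ to the second equation, and obtain $[w,\nu]=\{0\}$. By Lemma \ref{faithful}, $w=0$. So we can take for $F$ the maximal flat with $T_pF=\fa$.
\end{proof}

It follows that $\rk(M)+\dim\Sigma\leq\dim M$, which proves Theorem \ref{bound}.

\begin{nota}
The choice of $u$ is the usual construction of a regular vector (see \cite[Chapter V, \S6]{H}). The choice of $\xi$ imitates the familiar way of finding a vector with finite stabilizer in a faithful representation of a torus. The two choices can be combined because a vector of $\fp'$ commutes with $u+\xi$ only if it commutes with both summands.
\end{nota}

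\begin{nota}
Irreducibility enters only in the last sentence of the proof of Lemma \ref{faithful}. If $M$ is reducible and of noncompact type, the $\fk$-invariant subspace $V$ is a sum of tangent spaces of de Rham factors. Hence Theorem \ref{flat} still holds, provided that $T_p\Sigma$ contains the tangent space of no de Rham factor of $M$.
\end{nota}

\section{Symmetric spaces of index at most three}

We reduce Theorem \ref{class} to estimates for eight small spaces. The reduction uses the monotonicity of the index, which is due to Berndt and Olmos (\cite{BO21}). We include a proof.

\begin{lema}\label{mono}
If an irreducible symmetric space $N$ of noncompact type is totally geodesic in $M$, then $i(N)\leq i(M)$.
\end{lema}

\begin{proof}
Let $\codim\Sigma=i(M)$, assume that $p\in N$, and put $\fn=T_pN$. By irreducibility $\Ad(K)\fn$ spans $\fp$, so $\Ad(k)\fn\not\subset\fp'$ for some $k\in K$. Then $\fn\cap\Ad(k^{-1})\fp'$ is a proper Lie triple system in $\fn$ of codimension at most $i(M)$. (If it is zero, replace it by a line.)
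\end{proof}

For the estimates we count roots. Related arguments, with maximal subalgebras and with reflection hyperplanes, occur in \cite{BO17} and in \cite[Section 4]{BO21}. For a compact Lie algebra $\fh$, let $\rho(\fh)$ be its number of positive roots. The largest rank of an operator $\ad(X)$ on $\fh$ is $2\rho(\fh)$, so $\rho$ does not increase on passing to a subalgebra. Let $\fg^*=\fk\oplus\sqrt{-1}\,\fp$ be the compact dual of $\fg$. Then $\fh=\fk'\oplus\sqrt{-1}\,\fp'$ is a proper $\theta$-invariant subalgebra of $\fg^*$.

\begin{lema}\label{count}
$\codim\Sigma\geq\dim M-\rk(M)-\rho(\fh)$.
\end{lema}

\begin{proof}
Take $\fa'$ and $u$ as in the proof of Theorem \ref{flat}. We saw there that $\ad(u):\fp'\to\fk'$ has kernel $\fa'$. This map and its adjoint $\ad(u):\fk'\to\fp'$ therefore both have rank $\dim\Sigma-\dim\fa'$. So $\ad(\sqrt{-1}\,u)$ has twice this rank on $\fh$, and $\rho(\fh)\geq\dim\Sigma-\dim\fa'\geq\dim\Sigma-\rk(M)$.
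\end{proof}

\begin{lema}\label{small}
The index of $\C H^2$ is at least $2$. The index of $G_2^2/SO_4$ and of $SL_3(\C)/SU_3$ is at least $3$. The index of each of the spaces
\[ \HH H^2,\quad SU_{2,3}/S(U_2U_3),\quad Sp_2(\C)/Sp_2,\quad Sp_3(\R)/U_3,\quad G_2(\C)/G_2 \]
is at least $4$.
\end{lema}

\begin{proof}
The following table lists, up to isomorphism, the maximal subalgebras of five compact simple Lie algebras $\fl$ (\cite{BdS}, \cite{Dy}). The last column is the resulting maximum $P(\fl)$ of $\rho$ on proper subalgebras.
\[
\begin{array}{l|l|c}
\fl & \text{maximal subalgebras} & P(\fl)\\ \hline
\fsu_3 & \fu_2,\ \fso_3 & 1\\
\fsp_2 & \fsp_1\oplus\fsp_1,\ \fu_2,\ \fsu_2 & 2\\
\fg_2 & \fsu_3,\ \fso_4,\ \fsu_2 & 3\\
\fsp_3 & \fsp_2\oplus\fsp_1,\ \fu_3,\ \fso_3\oplus\fsp_1,\ \fsu_2 & 5\\
\fsu_5 & \fu_4,\ \mathfrak s(\fu_2\oplus\fu_3),\ \fso_5 & 6
\end{array}
\]
If $\fg^*=\fl$, then $\rho(\fh)\leq P(\fl)$. If $\fg$ is complex, then $\fg^*=\fl\oplus\fl$ and $\theta$ swaps the summands, so the two projections of $\fh$ have the same image $\fl'$. If $\fl'\neq\fl$, then $\rho(\fh)\leq\rho(\fl'\oplus\fl')\leq2P(\fl)$. If $\fl'=\fl$, then $\fh\cap(\fl\oplus\{0\})$ is an ideal of $\fl$. It is zero because $\fh$ is proper and $\theta$-invariant, and so $\fh\cong\fl$. In both cases $\rho(\fh)\leq\max\{2P(\fl),\rho(\fl)\}$. Lemma \ref{count} now gives:
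\[
\begin{array}{l|l|c|c|c}
M & \fg^* & \dim M-\rk(M) & \rho(\fh)\leq & i(M)\geq\\ \hline
\C H^2 & \fsu_3 & 3 & 1 & 2\\
G_2^2/SO_4 & \fg_2 & 6 & 3 & 3\\
SL_3(\C)/SU_3 & \fsu_3\oplus\fsu_3 & 6 & 3 & 3\\
SU_{2,3}/S(U_2U_3) & \fsu_5 & 10 & 6 & 4\\
Sp_2(\C)/Sp_2 & \fsp_2\oplus\fsp_2 & 8 & 4 & 4\\
Sp_3(\R)/U_3 & \fsp_3 & 9 & 5 & 4\\
G_2(\C)/G_2 & \fg_2\oplus\fg_2 & 12 & 6 & 6
\end{array}
\]
Finally, let $M=\HH H^2$, so that $\fg^*=\fsp_3$. A complete connected $\Sigma$ of codimension at most $3$ would have rank one and dimension $5$, $6$ or $7$. It would thus be $\R H^5$, $\R H^6$, $\R H^7$ or $\C H^3$, with $\fh\cong\fso_6$, $\fso_7$, $\fso_8$ or $\fsu_4$. Then $\rho(\fh)\geq6>P(\fsp_3)$, a contradiction.
\end{proof}

We can now prove Theorem \ref{class}.

\subsection{The spaces in the list}
The standard embeddings
\begin{gather*}
\R H^{k-1}\subset\R H^k,\qquad \C H^{k-1}\subset\C H^k,\qquad \R\times\R H^2\subset SL_3(\R)/SO_3,\\
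SO^o_{q,k-1}/SO_qSO_{k-1}\subset SO^o_{q,k}/SO_qSO_k\quad(q=2,3),\\
SL_3(\R)/SO_3\subset G_2^2/SO_4,\qquad SL_3(\R)/SO_3\subset SL_3(\C)/SU_3
\end{gather*}
are totally geodesic, and their codimensions are the values stated in Theorem \ref{class}. For $\C H^k\supset\C H^2$, $G_2^2/SO_4$ and $SL_3(\C)/SU_3$, these values are minimal by Lemmas \ref{mono} and \ref{small}. For the other spaces they equal the rank, and so are minimal by Theorem \ref{bound}.

\subsection{All other spaces}
Suppose that $M$ is not in the list. We show that $i(M)\geq4$. By Theorem \ref{bound} we may assume that $\rk(M)\leq3$. We use Cartan's classification together with the isomorphisms in low dimensions, such as $\fsl_4(\R)\cong\fso_{3,3}$ (\cite[Chapter X]{H}; see also \cite[Table 1]{BO16}). It leaves the following possibilities for $\fg$.
\begin{itemize}
\item[(a)] $\fsp_{q,k}$ with $1\leq q\leq3$ and $k\geq\max\{q,2\}$, $\fsl_3(\HH)$, $\fsl_4(\HH)$, $\ff_4^{-20}$, $\fe_6^{-14}$, $\fe_6^{-26}$, $\fe_7^{-25}$. All of these contain $\fsp_{1,2}$. For the exceptional ones, use $\fsp_{1,2}\subset\ff_4^{-20}\subset\fe_6^{-26}\subset\fe_7^{-25}$ and $\ff_4^{-20}\subset\fe_6^{-14}$.
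\item[(b)] $\fsu_{2,k}$ and $\fsu_{3,k}$ with $k\geq3$, $\fso^*_{10}$, $\fso^*_{12}$, $\fso^*_{14}$. All of these contain $\fsu_{2,3}$, since $\fu_{2,3}\subset\fso^*_{10}$.
\item[(c)] $\fsp_2(\C)\cong\fso_5(\C)$, $\fsp_3(\C)$, $\fsl_4(\C)$, $\fso_7(\C)$. All of these contain $\fsp_2(\C)$.
\item[(d)] $\fsp_3(\R)$ and $\fg_2(\C)$.
\end{itemize}
These standard inclusions are compatible with Cartan involutions, so they give totally geodesic embeddings. Hence $M$ contains one of the last five spaces of Lemma \ref{small}, and $i(M)\geq4$ by Lemma \ref{mono}. This completes the proof of Theorem \ref{class}.

\end{document}
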